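\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Limit Theorems for Horospherical Actions]{Limit Theorems for Horospherical Actions\\ on Compact Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove limit theorems for the horospherical $\R^n$-action on the frame bundle of a compact hyperbolic manifold of dimension $n+1\geq 3$. The ergodic integrals are taken over the dilates of a smooth domain, and their limits are finitely additive measures on horospheres.

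For tempered observables the limit laws have all moments of order less than $2(n+1)/(n-2)$. This threshold is optimal: for $n\geq 3$, a closed totally geodesic hypersurface produces a power tail with exactly this exponent. Thus the compact support theorem for horocycle flows fails in dimension four and higher. The proofs rest on a sharp $L^p$ estimate for expanding translates of hypersurfaces, which we derive from cone decoupling and M\"obius invariance.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Outline of the main results.}
Let $M$ be a compact hyperbolic manifold of dimension $n+1$. We study the integral of a smooth function of zero average over a large domain $RD$ in a random horosphere. For $n=1$ the normalized integrals are bounded and their limit laws are known. The problem addressed here is to find the limit laws for $n\geq2$, and to decide whether they still have compact support.

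The difficulty comes from the boundary. The spectrum predicts fluctuations of size $R^\sigma$, where $\sigma=n/2$ for tempered observables. The boundary of $RD$ has area of order $R^{n-1}$. For $n=1$ this is negligible, but for $n\geq 2$ it is at least as large as $R^{n/2}$.

We show that, for $p\geq 2(n+1)/(n-1)$, the boundary contributes at most $R^{n-1-(n+1)/p+\varepsilon}+R^{\sigma-1+\varepsilon}$ in $L^p$. This gives an asymptotic formula and limit theorems, valid in $L^p$ for
\begin{equation}\label{eq:pstar}
p<p_*:=\frac{n+1}{n-1-\sigma}\qquad(p_*:=\infty\ \text{ if }\sigma\geq n-1).
\end{equation}

We then show that the range \eqref{eq:pstar} cannot be enlarged. Suppose that $M$ contains a closed totally geodesic hypersurface. A horospherical ball whose boundary stays close to it has an exceptionally large integral, and this effect survives in the limit. For instance, let $\dim M=4$, and take a Laplace eigenfunction with eigenvalue greater than $9/4$ and non-zero integral over the hypersurface. Its limit laws for balls have tails $t^{-8+o(1)}$.

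\subsection{Historical remarks.}
For horocycle flows on compact surfaces, Flaminio and Forni \cite{FF} determined the growth of ergodic integrals and showed that the limit laws have compact support. Bufetov and Forni \cite{BF} identified these laws as the distributions of finitely additive measures. They constructed the measures as renormalization limits, by integrating a differential equation along the geodesic flow, and we use this construction in \S\ref{ss:construction}. Our differential equation comes from the Casimir operator, as in the work of Ratner \cite{R1}, Burger \cite{Bu} and Ravotti \cite{Ra}.

In higher dimension, rates of equidistribution for pieces of horospheres were obtained by S\"odergren \cite{So} and Edwards \cite{E1}, \cite{E2}. Expansions for averages over large circles and spheres are given in \cite{CR} and \cite{DS}. For the $\R^n$-actions defined by self-similar tilings, Bufetov and Solomyak \cite{BS} proved limit theorems when the deviation exponent exceeds $n-1$, so that the boundary can be estimated trivially.

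The corresponding range here is $\sigma>n-1$, which contains no tempered observable. To our knowledge, limit theorems with sharp cutoffs have not been obtained for $\sigma\leq n-1$. Convergence in $L^2$ alone is accessible to Hilbert space methods. The main point of this paper is the optimal range of moments, and the heavy tails at the end of that range.

Our analytic input is the decoupling theorem of Bourgain and Demeter \cite{BD}, in the form for general cones proved by Guo and Oh \cite{GO}. Related harmonic analysis, in the form of restricted projection theorems, is used in the work of Lindenstrauss, Mohammadi and Wang \cite{LMW} on effective equidistribution. We make no arithmetic assumption on $M$.

\subsection{Definitions and notation.}
Fix $n\geq2$. Let $G$ be the group of orientation-preserving isometries of the upper half-space $\{(u,y):u\in\R^n,\ y>0\}$. Let $K$ be the stabilizer of $o=(0,1)$. Denote by $h_u\in G$ the translation by $u\in\R^n$, and by $a_y\in G$ the dilation by $y>0$. Thus $a_yh_u=h_{yu}a_y$.

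Let $\Gamma\subset G$ be a torsion-free cocompact lattice. Put $X=\Gamma\backslash G$ and $M=X/K$, and let $m$ be the invariant probability measure on $X$. We write $\|\cdot\|_p$ for the norm of $L^p(X,m)$, and set
$$
\pi(g)F(x)=F(xg),\qquad \pi(\psi)=\int_{\R^n}\psi(u)\pi(h_u)\,du .
$$
A \emph{smooth domain} is a non-empty bounded open set $D\subset\R^n$ with $C^\infty$ boundary. The unit ball is denoted by $B$. The ergodic integrals of $f$ are the random variables
$$
I_f(D)(x)=\int_Df(xh_u)\,du .
$$

\begin{definition}\label{def:exponent}
Let $\cH$ be a closed $G$-invariant subspace of the space $L^2_0(X)$ of functions of zero average, and let $\cH^\infty=\cH\cap C^\infty(X)$. We say that $\cH$ has exponent $\sigma\in[n/2,n)$ if for every $s>\sigma$ there are $C,k$ such that
$$
|\langle\pi(h_u)F,F\rangle|\leq C(1+|u|)^{-2(n-s)}\|F\|_{C^k}^2
\qquad(F\in\cH^\infty,\ u\in\R^n).
$$
\end{definition}

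The standard bounds on matrix coefficients \cite{CHH}, \cite{Kn} give the following examples. Tempered subspaces have exponent $n/2$. By the spectral gap, $L^2_0(X)$ has some exponent less than $n$. If $f\in C^\infty(M)$ is non-zero and has zero average, let $\lambda_f$ be the least Laplace eigenvalue occurring in $f$. Then the closed $G$-span of $f$ has exponent
$$
\sigma_f=n/2+\re\sqrt{n^2/4-\lambda_f}.
$$

Throughout, $\cH$ is a subspace of exponent $\sigma$, the number $p_*$ is given by \eqref{eq:pstar}, and
$$
\gamma=n-1-\sigma,\qquad p_0=\frac{2(n+1)}{n-1}.
$$
Note that $p_0<p_*$. A \emph{closed geodesic hypersurface} is a compact immersed totally geodesic hypersurface of $M$ without boundary.

\subsection{Expanding hypersurfaces and growth of ergodic integrals.}
The following mean value theorem controls the boundary terms.

\begin{theorem}\label{thm:mean}
Let $p_0\leq p<\infty$ and $0\leq\alpha<\min\{(n+1)/p,\ n-\sigma\}$. Let $S\subset\R^n$ be a closed smooth hypersurface and let $w\in C^\infty(S)$. There are $C,k$ such that, for all $F\in\cH^\infty$ and $0<y\leq1$,
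$$
\Bigl\|\int_Sw(u)\,\pi(h_ua_y)F\,dS(u)\Bigr\|_p\leq Cy^\alpha\|F\|_{C^k}.
$$
\end{theorem}

\begin{theorem}\label{thm:growth}
Let $f\in\cH^\infty$ and let $D$ be a smooth domain.
\begin{enumerate}
\item For $1\leq p<\infty$ and $\varepsilon>0$, as $R\to\infty$,
$$
\|I_f(RD)\|_p=O\bigl(R^{\sigma+\varepsilon}+R^{n-1-\frac{n+1}p+\varepsilon}\bigr).
$$
\item If $\sigma<n-1$ and $M$ has no closed geodesic hypersurface, then
$$
\|I_f(RD)\|_\infty=o(R^{n-1}).
$$
\item If $f$ is a function on $M$ with non-zero integral over a closed geodesic hypersurface, then for $1\leq p\leq\infty$,
$$
\limsup_{R\to\infty}R^{-(n-1)+\frac{n+1}p}\|I_f(RB)\|_p>0 .
$$
\end{enumerate}
\end{theorem}

\subsection{Finitely additive measures and limit distributions.}
Let $\cT$ be the linear span of $C_c^\infty(\R^n)$ and of the indicator functions of smooth domains. For a linear map $\beta$ on $\cT$ we write $\beta(D)=\beta(\one_D)$.

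\begin{definition}
A finitely additive measure of weight $z\in\mathbb C$ is a linear map $\beta:\cT\to\cH$ with the following properties.
\begin{enumerate}
\item (Horospherical covariance) $\beta(\psi(\cdot-u))=\pi(h_u)\beta(\psi)$ for all $u\in\R^n$.
\item (Geodesic scaling) $\beta(\psi(\cdot/R))=R^z\pi(a_R)\beta(\psi)$ for all $R>0$.
\end{enumerate}
\end{definition}

Recall that $f$ is \emph{$K$-finite} if its $K$-translates span a finite-dimensional space. Functions on $M$, and components of tensor fields on $M$, are $K$-finite.

\begin{theorem}\label{thm:asymptotic}
Let $f\in\cH^\infty$ be $K$-finite. There are a discrete set $\Lambda\subset\R$ and linear maps $\beta_*,\beta_\tau:\cT\to\cH$, $\tau\in\Lambda$, with the following properties.
\begin{enumerate}
\item The map $\beta_*$ is a finitely additive measure of weight $n/2$. The map $\beta_\tau$ is one of weight $\sigma+i\tau$, unless $\tau=0$ and $\beta_*\neq0$.
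\item If $\sigma>n/2$, then $\beta_*=0$ and $\Lambda=\{0\}$.
\item For every smooth domain $D$ and every $1\leq p<p_*$ we have $\sum_\tau\|\beta_\tau(D)\|_p<\infty$ and, for some $\delta>0$,
$$
\Bigl\|R^{-\sigma}I_f(RD)-\pi(a_R)\Bigl(\beta_*(D)\log R+\sum_{\tau\in\Lambda}R^{i\tau}\beta_\tau(D)\Bigr)\Bigr\|_p=O(R^{-\delta}).
$$
\end{enumerate}
\end{theorem}

We call $f$ \emph{non-degenerate} if these maps are not all zero. If $\beta_*\neq0$, set
$$
N(R)=R^{n/2}\log R,\qquad Z_t=\beta_*,\qquad\cZ=\{\beta_*\}.
$$
If $\beta_*=0$, set
$$
N(R)=R^\sigma,\qquad Z_t=\sum_\tau e^{i\tau t}\beta_\tau,\qquad
\cZ=\Bigl\{\sum_\tau z_\tau\beta_\tau:z\in\mathbb T\Bigr\}.
$$
Here $\mathbb T$ is the compact group obtained as the closure of $\{(e^{i\tau t})_{\tau\in\Lambda}:t\in\R\}$ in the product topology.

\begin{theorem}\label{thm:limit}
Let $f\in\cH^\infty$ be real-valued, $K$-finite and non-degenerate, and let $D$ be a smooth domain.
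\begin{enumerate}
\item For $1\leq p<p_*$, the $p$-Wasserstein distance between the laws of $I_f(RD)/N(R)$ and $Z_{\log R}(D)$ tends to zero. The rate is $O(R^{-\delta})$ if $\beta_*=0$, and $O(1/\log R)$ otherwise.
\item For every $Z\in\cZ$, the variable $Z(D)$ is real, has zero mean and positive variance, and lies in $L^p$ for all $p<p_*$. The random field $(Z(D+u))_{u\in\R^n}$ is not Gaussian.
\end{enumerate}
Every non-zero $f\in C^\infty(M)$ of zero average is non-degenerate, with $\sigma=\sigma_f$.
\end{theorem}

Thus there is a single limit law if $\sigma>n/2$ or $\beta_*\neq0$. Otherwise the laws approach a quasi-periodic family. In all cases the subsequential limits are the laws of $Z(D)$, $Z\in\cZ$, and the moments of order less than $p_*$ converge along the same subsequences.

\subsection{Geodesic hypersurfaces and heavy tails.}
Let $f\in C^\infty(M)$ be real and non-zero, with zero average and Laplace expansion $f=\sum f_\lambda$. An eigenvalue $\lambda$ is \emph{leading} if $\lambda=\lambda_f$ or if $\lambda\geq\lambda_f>n^2/4$.

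\begin{theorem}\label{thm:tails}
Assume that $\sigma=\sigma_f<n-1$. Assume also that $\int_\Sigma f_\lambda\neq0$ for some closed geodesic hypersurface $\Sigma$ and some leading eigenvalue $\lambda$. Then, for every $Z\in\cZ$,
$$
\int_X|Z(B)|^{p_*}\,dm=\infty,\qquad
\lim_{t\to\infty}\frac{\log m\{|Z(B)|>t\}}{\log t}=-p_* .
$$
\end{theorem}

Compact hyperbolic manifolds with a closed geodesic hypersurface exist in every dimension \cite{Mi}. The volume measure of $\Sigma$ is not a smooth function on $M$, so eigenfunctions of arbitrarily large eigenvalue have non-zero integral over $\Sigma$. For $n\geq3$, Theorem~\ref{thm:tails} applies to them with $p_*=2(n+1)/(n-2)$.

\begin{remark}
We do not decide whether the limit laws of tempered observables have compact support when $n=2$, or when $M$ has no closed geodesic hypersurface. Theorems~\ref{thm:mean} and~\ref{thm:growth} hold for all smooth observables. In the limit theorems, $K$-finiteness keeps the spectral parameters from accumulating.
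\end{remark}

\subsection{Organization of the paper.}
In Section~\ref{sec:measures} we prove the upper bounds of Theorem~\ref{thm:growth} and construct the finitely additive measures. That section uses Theorem~\ref{thm:mean} and a bound for smooth averages (Lemma~\ref{lem:smooth}). Section~\ref{sec:limits} contains the limit theorem and the lower bounds. Lemma~\ref{lem:smooth} and Theorem~\ref{thm:mean} are proved in Section~\ref{sec:technical}.

\section{Ergodic Integrals and Finitely Additive Measures.}\label{sec:measures}

\subsection{Renormalization and dyadic decomposition.}
Let $A$ and $U_i$ be the generators of $a_{e^t}$ and $h_{te_i}$. The relation $a_yh_u=h_{yu}a_y$ gives
\begin{equation}\label{eq:renorm}
I_f(RD)=R^n\pi(a_R)\pi(\one_D)\pi(a_{1/R})f
\end{equation}
and $\pi(h_ua_y)U_i=y\,\partial_{u_i}\pi(h_ua_y)$. Hence, with $\mathbf n$ the outer unit normal,
\begin{equation}\label{eq:stokes}
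\begin{aligned}
\pi(\one_D)\pi(a_y)U_iF&=y\int_{\partial D}\mathbf n_i(u)\,\pi(h_ua_y)F\,dS(u),\\
\pi(\psi)\pi(a_y)U_iF&=-y\,\pi(\partial_i\psi)\pi(a_y)F\qquad(\psi\text{ Schwartz}).
\end{aligned}
\end{equation}

Estimates like the next one are known, see \cite{E1}, \cite{E2}. We prove the form we need in \S\ref{ss:smooth}.

\begin{lemma}\label{lem:smooth}
Let $\sigma<s<n$ and $k\geq0$. There is $k'$ such that, for every Schwartz function $\psi$ and every $F\in\cH^\infty$,
$$
\|\pi(\psi)\pi(a_y)F\|_{C^k}\leq C_\psi\,y^{n-s}\|F\|_{C^{k'}}\qquad(0<y\leq1),
$$
where $C_\psi$ is a Schwartz seminorm of $\psi$. If $\hat\psi$ vanishes near the origin, the left side is $O_\psi(y^{-n}\|F\|_{C^{k'}})$ for $y\geq1$.
\end{lemma}

Fix a radial Schwartz function $\kappa^0$ whose Fourier transform is $1$ for $|\xi|\leq1$ and $0$ for $|\xi|\geq2$. Define $\kappa$ by $\hat\kappa(\xi)=\hat\kappa^0(\xi)-\hat\kappa^0(2\xi)$. For any kernel we write $\kappa_L=L^n\kappa(L\,\cdot)$. Given $F\in\cH^\infty$ and $y\leq1$, put
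$$
F^1=\pi(\kappa^0)\pi(a_y)F,\qquad F^L=\pi(\kappa)\pi(a_{Ly})F\quad(L=2,4,8,\dots).
$$
For $L\geq2$ we have $\pi(a_{1/L})F^L=\pi(\kappa_L)\pi(a_y)F$. Summing over $L$ and applying Lemma~\ref{lem:smooth}, we obtain
\begin{equation}\label{eq:dyadic}
\pi(a_y)F=\sum_L\pi(a_{1/L})F^L,\qquad\|F^L\|_{C^k}\lesssim\omega(Ly)\|F\|_{C^{k'}},
\end{equation}
where $\omega(z)=\min\{z^{n-s},z^{-n}\}$ and the series converges uniformly.

\subsection{Proof of the upper bounds (Theorem~\ref{thm:growth}, (1) and (2)).}
Write $\kappa=-\sum_i\partial_i\kappa^{(i)}$, where the $\kappa^{(i)}$ are Schwartz functions with Fourier support in $\{1/2\leq|\xi|\leq2\}$. For $L\geq2$ we then have $f^L=\sum_iU_if^{L,i}$ with $f^{L,i}=\pi(\kappa^{(i)})\pi(a_{Ly})f$. These functions satisfy the same bound as $f^L$. By \eqref{eq:stokes} and \eqref{eq:dyadic},
\begin{equation}\label{eq:boundarysum}
\pi(\one_D)\pi(a_y)f=\pi(\one_D)f^1+\sum_{L\geq2}\frac1L\sum_i\int_{\partial D}\mathbf n_i\,\pi(h_ua_{1/L})f^{L,i}\,dS .
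\end{equation}

Let $p\geq p_0$. By Theorem~\ref{thm:mean}, the $L^p$ norm of \eqref{eq:boundarysum} is
$$
\lesssim\sum_LL^{-1-\alpha}\omega(Ly)\lesssim(y^{n-s}+y^{1+\alpha})(1+|\log y|).
$$
Take $y=1/R$, with $s$ close to $\sigma$ and $\alpha$ close to its upper limit. Then \eqref{eq:renorm} gives (1). For $p=p_0$ the bound is $O(R^{\sigma+\varepsilon})$, which also covers $p<p_0$.

For (2) we use Ratner's theorem \cite{R2} and the description of the intermediate subgroups \cite{Sh}. For cocompact $\Gamma$, they state that every ergodic measure of a non-trivial connected unipotent subgroup is the Haar measure on a closed orbit of a group containing it. That group is conjugate to $SO_0(j,1)\cdot C$, with $C\subset SO(n+1-j)$ compact and connected.

For the subgroup $\{h_u:u\in P\}$, where $P\subset\R^n$ is a hyperplane, we must have $j\geq n$. The case $j=n$ gives a closed geodesic hypersurface. Under the hypothesis of (2), all these subgroups are therefore uniquely ergodic.

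Let $\mathcal F$ be the set of zero-average functions with $\|F\|_{C^1}\leq1$. As $T\to\infty$, the averages of $F(xh_{Qz})$ over $z\in[0,T]^{n-1}$ tend to zero. This holds uniformly in $x\in X$, in $F\in\mathcal F$, and in $Q$ in a compact set of linear embeddings $\R^{n-1}\to\R^n$. Indeed, any weak limit of the averaging measures is invariant under a hyperplane subgroup, and $\mathcal F$ is precompact in $C(X)$.

In a chart $\Phi$ of $\partial D$ we have
$$
h_{\Phi(v+z/L)}a_{1/L}=h_{\Phi(v)}a_{1/L}h_{d\Phi(v)z+O(T^2/L)}\qquad(z\in[0,T]^{n-1}).
$$
Use a partition of unity, shift $v$ by $z/L$, and average over $z$. Letting $L\to\infty$ and then $T\to\infty$, we find that
$$
e(L):=\max_i\sup_{F\in\mathcal F}\Bigl\|\int_{\partial D}\mathbf n_i\,\pi(h_ua_{1/L})F\,dS\Bigr\|_\infty\longrightarrow0 .
$$
Choose $s<n-1$. By \eqref{eq:boundarysum}, with $y=1/R$,
$$
R^{1-n}\|I_f(RD)\|_\infty\lesssim y^{n-s-1}+\sum_{L\geq2}e(L)\,\frac{\omega(Ly)}{Ly}.
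$$
The weights $\omega(Ly)/(Ly)$ have bounded sum, and each of them tends to zero with $y$. This proves (2).

\subsection{The differential equation.}
The Casimir operator of $G$ has the form
$$
\Omega=A^2-nA+\sum_iU_iV_i+\Omega_0 .
$$
Here the $V_i$ span the Lie algebra of the opposite horospherical subgroup, and $\Omega_0$ is a Casimir operator of the rotation group $SO(n)$ of $\R^n$. Put $\mathcal L=\Omega_0-\Omega$. On functions on $M$ this is the positive Laplacian.

On a finite sum of $K$-isotypic subspaces, $\Omega_0$ and the Casimir operator of $K$ commute and have finitely many eigenvalues. Adding a multiple of the latter to $\Omega$ gives an elliptic operator. Hence a $K$-finite $f\in\cH^\infty$ has an expansion
\begin{equation}\label{eq:expansion}
f=\sum_\lambda f_\lambda,\qquad\mathcal Lf_\lambda=\lambda f_\lambda,\qquad
\sum_\lambda(1+|\lambda|)^k\|f_\lambda\|_{C^k}<\infty\quad\text{for all }k,
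\end{equation}
with $f_\lambda\in\cH^\infty$. The eigenvalues $\lambda$ are real, and only finitely many lie below any given bound.

Fix $\lambda$. Let $\nu^2=n^2/4-\lambda$ with $\re\nu\geq0$, and let $\nu_*=\sigma-n/2$. For $\psi\in\cT$ put
$$
S(t)=S_\lambda(t,\psi)=e^{nt/2}\pi(\psi)\pi(a_{e^{-t}})f_\lambda .
$$
Differentiation in $t$ replaces $f_\lambda$ by $(n/2-A)f_\lambda$. Therefore
\begin{equation}\label{eq:ode}
S''=\nu^2S+E,\qquad E(t)=-e^{nt/2}\sum_i\pi(\psi)\pi(a_{e^{-t}})U_iV_if_\lambda .
\end{equation}

We consider this equation in two Banach spaces, and write $\|\cdot\|$ for either norm.

(a) Let $\psi=\one_D$, and use the norm of $L^p$ with $p_0\leq p<p_*$. Theorem~\ref{thm:mean} applies with some $\alpha>\gamma$. By \eqref{eq:stokes},
$$
\|E(t)\|\lesssim e^{(n/2-1-\alpha)t}\|f_\lambda\|_{C^k},\qquad n/2-1-\alpha=\nu_*-(\alpha-\gamma).
$$

(b) Let $\psi$ be smooth and supported in a fixed ball, and use the norm of $C^1(X)$. Here we apply \eqref{eq:stokes} and Lemma~\ref{lem:smooth}. All constants are then $O(\|\psi\|_{C^k})$ for some $k$.

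In both cases there is $\delta_0>0$, independent of $\lambda$, such that
\begin{equation}\label{eq:forcing}
\|E(t)\|\lesssim e^{(\nu_*-\delta_0)t}\|f_\lambda\|_{C^k}\qquad(t\geq0).
\end{equation}
Moreover, Theorem~\ref{thm:growth}(1) in case (a), and Lemma~\ref{lem:smooth} in case (b), give
\begin{equation}\label{eq:apriori}
\|S(t)\|+\|S'(t)\|=O_{\lambda,\varepsilon}(e^{(\nu_*+\varepsilon)t}).
\end{equation}

\subsection{Construction of the finitely additive measures (Theorem~\ref{thm:asymptotic}).}\label{ss:construction}
For each root $\mu=\pm\nu$ put $W_\mu=S'+\mu S$. Then $W_\mu'=\mu W_\mu+E$.

As $\lambda$ varies, the real parts of the roots form a finite set. Choose $\delta\in(0,\delta_0)$ so that none of them lies in $[\nu_*-\delta,\nu_*)$. We call a term \emph{negligible} if it is $O(e^{(\nu_*-\delta)t})$, with a constant bounded by $C(1+|\lambda|)\|f_\lambda\|_{C^k}$.

If $\re\mu<\nu_*$, then by \eqref{eq:forcing} the function
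$$
W_\mu(t)=e^{\mu t}W_\mu(0)+\int_0^te^{\mu(t-r)}E(r)\,dr
$$
is negligible. If $\re\mu\geq\nu_*$, then the limit
\begin{equation}\label{eq:limit}
w_\mu(\psi)=\lim_{t\to\infty}e^{-\mu t}W_\mu(t)=W_\mu(0)+\int_0^\infty e^{-\mu r}E(r)\,dr
\end{equation}
exists, and $W_\mu(t)-e^{\mu t}w_\mu(\psi)$ is negligible. If $\re\mu>\nu_*$, this limit is zero by \eqref{eq:apriori}.

For $\nu\neq0$ we have $S=(W_\nu-W_{-\nu})/(2\nu)$, and $|\nu|$ is bounded below. For each non-zero root $\mu=\nu_*+i\tau$, define $\beta_\tau=w_\mu/(2\mu)$.

For $\nu=0$ we have $S'=W_0$. If $\nu_*>0$, it follows that $S$ is negligible. If $\nu_*=0$, define
$$
\beta_*=w_0,\qquad\beta_0(\psi)=\lim_{t\to\infty}\bigl(S(t)-t\beta_*(\psi)\bigr).
$$
Then $S(t)-t\beta_*(\psi)-\beta_0(\psi)$ is negligible.

If $\beta_*$ or $\beta_0$ has not been defined, set it equal to zero. Let $\Lambda$ be the resulting set of indices $\tau$. Summing over $\lambda$ with the help of \eqref{eq:expansion}, we obtain
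$$
e^{(n-\sigma)t}\pi(\psi)\pi(a_{e^{-t}})f=t\beta_*(\psi)+\sum_\tau e^{i\tau t}\beta_\tau(\psi)+O(e^{-\delta t}),
$$
and the series converges absolutely. With \eqref{eq:renorm} this gives (3). Since $\nu^2$ is real, a root with positive real part is real, which gives (2).

Finally, we have the identities
\begin{equation}\label{eq:covariance}
\begin{aligned}
S_\lambda(t,\psi(\cdot-u))&=\pi(h_u)S_\lambda(t,\psi),\\
S_\lambda(t,\psi(\cdot/R))&=R^{n/2}\pi(a_R)S_\lambda(t+\log R,\psi).
\end{aligned}
\end{equation}
Passing to the limit gives (1), and the theorem follows.

We also record the bound obtained in case (b). For smooth $\psi$ supported in $B$,
\begin{equation}\label{eq:bump}
\|\beta_\tau(\psi)\|_{C^1}\leq\epsilon_\tau\|\psi\|_{C^k},\qquad
\sum_\tau(1+|\tau|)^j\epsilon_\tau<\infty\quad\text{for all }j .
\end{equation}
A bound of the same form holds for $\beta_*$.

\section{Limit Distributions and Geodesic Hypersurfaces.}\label{sec:limits}

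\subsection{Proof of the limit theorem (Theorem~\ref{thm:limit}).}
Part (1) follows from Theorem~\ref{thm:asymptotic}, because $a_R$ preserves $m$. Every $Z(D)$ is an $L^p$ limit of $\pi(a_R)^{-1}I_f(RD)/N(R)$ along a sequence $R\to\infty$. Hence it is real, has zero mean and lies in $L^p$ for $p<p_*$.

The horospherical action has no invariant vector in $L^2_0(X)$, by Moore's theorem. Its spectral type is quasi-invariant under rotations and dilations, which act transitively on $\R^n\setminus\{0\}$. The spectral type is therefore Lebesgue. For non-zero $\psi\in\cT$ the function $\hat\psi$ is analytic, so $\pi(\psi)$ is injective on $L^2_0(X)$. Since the operators $\pi(\psi)$ commute, the construction also gives
\begin{equation}\label{eq:commute}
\pi(\psi)Z(D)=\pi(\one_D)Z(\psi).
\end{equation}

Suppose that $Z(D)=0$. Then $Z(\psi)=0$ for all $\psi\in\cT$, which is impossible if $Z=\beta_*\neq0$. If $\beta_*=0$, geodesic scaling gives $\sum z_\tau R^{i\tau}\beta_\tau(\psi)=0$ for all $R$. Averaging against $R^{-i\tau}$ in the variable $\log R$ shows that each $\beta_\tau$ vanishes. This contradicts non-degeneracy, so $Z(D)\neq0$.

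Now let $\psi$ be real, smooth and non-zero. The variable
$$
\int\psi(u)Z(D+u)\,du=\pi(\psi)Z(D)
$$
is non-zero and has zero mean. It is bounded by \eqref{eq:bump} and \eqref{eq:commute}. Hence the field is not Gaussian.

It remains to treat $f\in C^\infty(M)$. For $\lambda=\lambda_f$,
$$
\langle S_\lambda(t,\psi),f_\lambda\rangle=\|f_\lambda\|_2^2\,e^{nt/2}\int\psi(u)\,\varphi_\nu\bigl(d(o,(u,e^{-t}))\bigr)\,du ,
$$
where $\varphi_\nu$ is the spherical function. The distance equals $t+\log(1+|u|^2)+O(e^{-2t})$. As $r\to\infty$ we have, by \cite{He},
$$
e^{nr/2}\varphi_\nu(r)=\begin{cases}
ce^{\nu r}(1+o(1)),&\nu>0,\\
cr(1+o(1)),&\nu=0,\\
\re(ce^{\nu r})+o(1),&\nu\in i\R\setminus\{0\},
\end{cases}
$$
with $c=c(\nu)\neq0$. Take $\psi\geq0$ concentrated near the origin. In the three cases we find, respectively, that $\beta_0$, $\beta_*$ or $\beta_{\pm|\nu|}$ is non-zero. This completes the proof.

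\subsection{Averages over a closed orbit.}
Let $\Sigma$ be a closed geodesic hypersurface. Let $H\cong SO_0(n,1)$ be the connected stabilizer of the hemisphere $|u|^2+y^2=1$. Then $\Sigma$ is the projection of a compact orbit $Y=x_0H$, which has codimension $n+1$ in $X$. Let $m_Y$ be its invariant probability measure, and let $Y(\varepsilon)$ be its $\varepsilon$-neighborhood. For small $\varepsilon$ we have $m(Y(\varepsilon))\asymp\varepsilon^{n+1}$.

\begin{lemma}\label{lem:thicken}
Let $L\geq1$ and $T>0$. If $|\int F\,dm_Y|\gtrsim T$ and $\|F\|_{C^1}\lesssim TL$, then
$$
\int_{Y(1/L)}|F|\,dm\gtrsim TL^{-n-1}.
$$
\end{lemma}

\begin{proof}
Use tubular coordinates $x\exp w$, with $x\in Y$ and $w$ in a complement of the Lie algebra of $H$. If $c$ is small and $|w|\leq c/L$, then $|\int F(x\exp w)\,dm_Y(x)|\gtrsim T$. Integrate this inequality over $w$.
\end{proof}

For $f\in C^\infty(M)$, the $Y$-average of $f(xh_ua_y)$ is an $H$-invariant function of the point $(u,y)$. It therefore depends only on the hyperbolic sine of the signed distance to the hemisphere:
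\begin{equation}\label{eq:profile}
\int_Yf(xh_ua_y)\,dm_Y(x)=q\Bigl(\frac{\varrho(u)+y^2}{2y}\Bigr),\qquad\varrho(u)=|u|^2-1 .
\end{equation}
The function $q$ is smooth and bounded, and $q(0)$ is the mean of $f$ over $\Sigma$.

\subsection{Proof of the lower bound (Theorem~\ref{thm:growth}, (3)).}
We may assume that $f$ is real. Choose $c>0$ such that $q$ has no zero on $[0,2c]$, and set
$$
F_R=\pi(a_R)^{-1}\bigl(I_f((R+c)B)-I_f(RB)\bigr)
=R^n\int_{1<|u|<1+c/R}\pi(h_ua_{1/R})f\,du .
$$
By \eqref{eq:profile}, $|\int F_R\,dm_Y|\gtrsim R^{n-1}$ for large $R$. Also $\|F_R\|_{C^1}\lesssim R^n$. Lemma~\ref{lem:thicken} and H\"older's inequality give $\|F_R\|_p\gtrsim R^{n-1-(n+1)/p}$. One of the two ergodic integrals in $F_R$ satisfies the same lower bound, as required.

\subsection{Proof of the tail theorem (Theorem~\ref{thm:tails}).}
Here $\gamma>0$ and $\gamma p_*=n+1$. Write $Z=\sum z_\tau\beta_\tau$. If $\beta_*\neq0$, we take this sum to have a single term, and denote $\beta_*$ by $\beta_0$.

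We shall show that an average of translates of $Z(B)$ has size $L^\gamma$ on a set of measure $L^{-n-1}$.

\smallskip
\emph{The average of $\beta_\tau$ over $Y$.} Let $\lambda$ be leading, and let $q$ be the function \eqref{eq:profile} for $f_\lambda$. The eigenvalue equation reads
$$
(1+\zeta^2)q''+(n+1)\zeta q'+\lambda q=0 .
$$
Its exponents at infinity are $-n/2\pm\nu$, so $q(\zeta)\to0$ as $|\zeta|\to\infty$.

Taking Fourier transforms, we see that on each half-line $|\xi|^{1-n/2}\hat q(\xi)$ solves the modified Bessel equation of order $\nu$. Since $\hat q$ is tempered, this solution is a multiple of $K_\nu(|\xi|)$. The function $|\xi|^{n/2-1}K_\nu(|\xi|)$ is integrable. A part of $\hat q$ supported at the origin would add a polynomial to $q$, so there is none. Thus
$$
q(\zeta)=\int_\R c_{\operatorname{sgn}\xi}\,|\xi|^{n/2-1}K_\nu(|\xi|)e^{i\zeta\xi}\,d\xi ,
$$
and $(c_+,c_-)\neq0$ if $\int_\Sigma f_\lambda\neq0$.

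For $\Theta\in C_c^\infty(-1,1)$ put $\Theta^\sharp(\varrho)=\frac12|S^{n-1}|(1+\varrho)^{n/2-1}\Theta(\varrho)$. With $y=e^{-t}$, formula \eqref{eq:profile} gives
$$
\int_YS_\lambda(t,\Theta\circ\varrho)\,dm_Y
=2^{n/2}\int c_{\operatorname{sgn}\xi}\,|\xi|^{n/2-1}K_\nu(2y|\xi|)\,e^{iy^2\xi}\,\widehat{\Theta^\sharp}(-\xi)\,d\xi .
$$
As $z\to0$, the leading part of $2K_\nu(2z)$ is $\Gamma(\nu)z^{-\nu}$ for $\nu>0$ and $-2\log z$ for $\nu=0$. For imaginary $\nu\neq0$ it is $\Gamma(\nu)z^{-\nu}+\Gamma(-\nu)z^\nu$. By dominated convergence and comparison with \S\ref{ss:construction},
\begin{equation}\label{eq:period}
\int_Y\beta_\tau(\Theta\circ\varrho)\,dm_Y=\ell_\tau(\Theta^\sharp),\qquad
\ell_\tau(\Theta):=C_\tau\int c_{\operatorname{sgn}\xi}\,|\xi|^{\gamma-i\tau}\hat\Theta(-\xi)\,d\xi ,
\end{equation}
where $C_\tau\neq0$.

The distributions $\ell_\tau$ are homogeneous: $\ell_\tau(\Theta(L\,\cdot))=L^{\gamma-i\tau}\ell_\tau(\Theta)$. By hypothesis one of them is non-zero. Fix $\Theta\in C_c^\infty(-1,1)$ on which it does not vanish.

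\smallskip
\emph{Uniform bounds.} Let $\Xi$ be a smooth function which is constant on $(-\infty,-1]$ and zero on $[1,\infty)$, and let $L\geq2$. A Whitney partition of unity relative to the unit sphere splits $\Xi(L\varrho)$ into $O(r^{1-n})$ bump functions at each dyadic scale $r$ between $1/L$ and $1$.

By \eqref{eq:bump} and geodesic scaling, the value of $\beta_\tau$ on such a bump is $O(\epsilon_\tau r^\sigma\|\Xi\|_{C^k})$. Its first derivatives cost a further factor $1/r$. Since $\gamma>0$, summation gives
\begin{equation}\label{eq:layer}
\|\beta_\tau(\Xi(L\varrho))\|_{C^j}\lesssim\epsilon_\tau L^{\gamma+j}\|\Xi\|_{C^k}\qquad(j=0,1).
\end{equation}

\smallskip
\emph{Averaging along the geodesic flow.} Put $r(t)=\sqrt{1+t/L}$ and
$$
F_L=-\int\Theta'(t)\,\pi(a_{r(t)})Z(B)\,dt .
$$
We have $r(t)B=\{L\varrho<t\}$. By \eqref{eq:covariance}, the limits defining $\beta_\tau(rB)$ are uniform for $r\in[1/2,2]$, so they commute with the integral in $t$. Hence
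$$
F_L=\sum_\tau z_\tau\beta_\tau\bigl(\Xi_{\tau,L}(L\varrho)\bigr),\qquad
\Xi_{\tau,L}(w)=-\int_w^\infty\Theta'(t)\,r(t)^{-\sigma-i\tau}\,dt .
$$
Here $\|\Xi_{\tau,L}-\Theta\|_{C^k}\lesssim(1+|\tau|)^{k+1}/L$. By \eqref{eq:layer}, $\|F_L\|_{C^1}\lesssim L^{\gamma+1}$. By \eqref{eq:period}, \eqref{eq:layer} and dominated convergence in $\tau$,
$$
L^{-\gamma}\int_YF_L\,dm_Y=\tfrac12|S^{n-1}|\sum_\tau z_\tau\ell_\tau(\Theta)L^{-i\tau}+o(1).
$$

The series converges absolutely and is a non-zero almost periodic function of $\log L$. Its modulus is therefore bounded below for $\log L$ in a relatively dense set. For all large $L$ of this kind, Lemma~\ref{lem:thicken} applies to $F_L$ with $T=L^\gamma$. Since $r(t)=1+O(1/L)$, we obtain
\begin{equation}\label{eq:concentration}
\int_{Y(C/L)}|Z(B)|\,dm\gtrsim L^{\gamma-n-1}.
\end{equation}

\smallskip
\emph{Conclusion.} By \eqref{eq:concentration} and H\"older's inequality, $\int_{Y(C/L)}|Z(B)|^{p_*}dm\gtrsim1$. As $m(Y(C/L))\to0$, the moment of order $p_*$ is infinite.

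Given a large $t$, choose $L$ as above with $C_1t\leq L^\gamma\leq C_2t$, where $C_1$ is a large constant. Then \eqref{eq:concentration} yields, for $1<p<p_*$,
$$
t^{1-p_*}\lesssim\int_{\{|Z(B)|>t\}}|Z(B)|\,dm\leq\|Z(B)\|_p\;m\{|Z(B)|>t\}^{1-1/p}.
$$
Letting $p\to p_*$ gives the lower bound for the tail. The upper bound follows from Chebyshev's inequality, and the theorem is proved.

\section{Proofs of the Technical Estimates.}\label{sec:technical}

\subsection{Outline of the section.}
Lemma~\ref{lem:smooth} is proved in \S\ref{ss:smooth}. Theorem~\ref{thm:mean} is proved by improving the exponent $\alpha$ step by step. Decoupling reduces a convex hypersurface at scale $L^{-1}$ to a flat one at scale $L^{-1/2}$ (\S\ref{ss:decoupling}). A M\"obius transformation then makes the flat hypersurface convex again (\S\ref{ss:iteration}).

To close this iteration we let the observable vary along the hypersurface. Let $V\subset\R^{n-1}$ be an open ball and let $\Phi:V\to\R^n$ be a smooth embedding. Let $b:V\to\cH^\infty$ be smooth and supported in a fixed compact set $V_0\subset V$. Write $\|b\|_{(k)}$ for the $C^k$ norm of $b$ on $V\times X$, and set
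$$
T_y(\Phi,b)=\int_V\pi(h_{\Phi(v)}a_y)\,b(v)\,dv .
$$
Fix $p_0\leq p<\infty$. We say that \emph{$E(\alpha)$ holds} if for all $\Phi$ and $V_0$ there are $C,k$ such that
$$
\|T_y(\Phi,b)\|_p\leq Cy^\alpha\|b\|_{(k)}\qquad(0<y\leq1).
$$
Clearly $E(0)$ holds. Below, the number $k$ may increase from line to line.

\subsection{Estimates on smooth averages (Lemma~\ref{lem:smooth}).}\label{ss:smooth}
Let $y\leq1$. By Definition~\ref{def:exponent},
$$
\|\pi(\psi)\pi(a_y)F\|_2^2\lesssim\|F\|^2_{C^k}\iint|\psi(u)\psi(u')|\Bigl(1+\frac{|u-u'|}y\Bigr)^{-2(n-s)}du\,du' .
$$
Since $2(n-s)<n$, the double integral is at most $C_\psi^2y^{2(n-s)}$.

For $Q$ in the Lie algebra of $G$ we have
$$
Q\,\pi(h_ua_y)=\pi(h_ua_y)\operatorname{Ad}(a_y^{-1})\operatorname{Ad}(h_u^{-1})Q .
$$
The vector $\operatorname{Ad}(h_u^{-1})Q$ is a polynomial of degree at most two in $u$. The map $\operatorname{Ad}(a_y^{-1})$ multiplies its $U_i$-components by $1/y$, and its other weight components by $1$ or $y$. The factor $1/y$ is removed by \eqref{eq:stokes}.

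Thus $Q\pi(\psi)\pi(a_y)F$ is a finite combination, with bounded coefficients, of terms of the same form. Iterating and applying the Sobolev embedding theorem on $X$, we obtain the first assertion.

Now let $y\geq1$. If $\hat\psi$ vanishes near the origin, then $\psi=\Delta^j\psi_j$ with $\psi_j$ Schwartz, for every $j$. By \eqref{eq:stokes},
$$
\pi(\psi)\pi(a_y)F=y^{-2j}\pi(\psi_j)\pi(a_y)\Bigl(\sum_iU_i^2\Bigr)^jF .
$$
The norm of $\pi(h_ua_y)$ on $C^k(X)$ is $O((1+|u|)^{2k}y^k)$. Taking $2j\geq n+k$ proves the second assertion.

\subsection{Decoupling along a convex hypersurface.}\label{ss:decoupling}
We use the following form of cone decoupling \cite{BD}, \cite[Theorem~1.2]{GO}.

\begin{theorem}\label{thm:decoupling}
Let $\Psi$ be a smooth function with definite Hessian near a compact subset of $\R^{n-1}$. Let $C_0>1$, $p_0\leq p<\infty$ and $\varepsilon>0$. For small $\delta>0$, let $\{\zeta_\theta\}$ be a finite subset of the compact set, with at most $J$ points in any ball of radius $\delta^{1/2}$. Suppose that $G_\theta\in L^p(\R^{n+1})$ has Fourier support in
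$$
\bigl\{(t\zeta,t,\rho):\ C_0^{-1}\leq|t|\leq C_0,\ |\zeta-\zeta_\theta|\leq\delta^{1/2},\ |\rho-t\Psi(\zeta)|\leq\delta\bigr\}.
$$
Then
$$
\Bigl\|\sum_\theta G_\theta\Bigr\|_{L^p}\lesssim J\,\delta^{\frac np-\frac{n-1}2-\varepsilon}\Bigl(\sum_\theta\|G_\theta\|^p_{L^p}\Bigr)^{1/p}.
$$
\end{theorem}

The cited statement concerns one half of the cone and a smooth partition into sectors. The version above follows by separating the two signs of $t$ with a smooth multiplier and grouping the $G_\theta$ by sectors.

Fix a radial Schwartz function $\phi$ with $\hat\phi\in C_c^\infty(\R^n\setminus\{0\})$ and $\hat\phi=1$ on $\{1/4\leq|\xi|\leq2\}$.

\begin{lemma}\label{lem:step}
Assume $E(\alpha)$, and let $\alpha'<\frac12\bigl(\alpha+\frac{n+1}p\bigr)$. Let $\Phi(v)=(v,\eta(v))$, where $\eta$ has positive definite Hessian. For $L\geq1$ and $(c,r)\in\R^n\times\R$ put
$$
F(c,r)=\int_V\pi(h_{c+r\Phi(v)})\,\pi(\phi_L)\,\pi(a_{1/L})\,b(v)\,dv .
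$$
Then
$$
\Bigl(\int_{[0,1]^n}\int_1^2\|F(c,r)\|_p^p\,dr\,dc\Bigr)^{1/p}\lesssim L^{-\alpha'}\|b\|_{(k)} .
$$
\end{lemma}

\begin{proof}
Fix a small $\varepsilon>0$, put $W=L^{1/2+\varepsilon}$, and assume that $L$ is large. Use a smooth partition of unity to write $b=\sum_\theta b_\theta$. Each $b_\theta$ is supported within $O(L^{-1/2})$ of a point $v_\theta$ of a grid of mesh $L^{-1/2}$. There are $O(L^{(n-1)/2})$ terms.

Let $P_\theta$ be the orthogonal projection onto the range of $d\Phi(v_\theta)$. Let $\chi$ be a smooth radial cutoff equal to $1$ on the unit ball. Define $\phi_\theta$ by
$$
\hat\phi_\theta(\xi)=\hat\phi(\xi/L)\,\chi(P_\theta\xi/W),
$$
and put
$$
F_\theta(c,r)=\int_V\pi(h_{c+r\Phi(v)})\,\pi(\phi_\theta)\,\pi(a_{1/L})\,b_\theta(v)\,dv .
$$

\emph{Reduction to the pieces.} For $1\leq r\leq2$ we have
$$
F-\sum_\theta F_\theta=\sum_\theta\int\pi(h_{c+u}a_{1/L})\,\psi_\theta(u)\,du ,
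$$
where $\psi_\theta$ is the $C(X)$-valued function with Fourier transform
$$
\hat\phi(\xi/L)\bigl(1-\chi(P_\theta\xi/W)\bigr)\int e^{-ir\xi\cdot\Phi(v)}b_\theta(v)\,dv .
$$
On its support $|\xi|\lesssim L$ and $|P_\theta\xi|\geq W$. In the variable $L^{1/2}(v-v_\theta)$, the phase has gradient $\gtrsim L^\varepsilon$ and bounded higher derivatives. Repeated integration by parts bounds $\hat\psi_\theta$ and its first $n+1$ derivatives by an arbitrary negative power of $L$. Hence, for any $j$,
\begin{equation}\label{eq:error}
\Bigl\|F(c,r)-\sum_\theta F_\theta(c,r)\Bigr\|_\infty\lesssim L^{-j}\|b\|_{(k)}\qquad(1\leq r\leq2).
\end{equation}

\emph{Size of the pieces.} Rotations of $\R^n$ belong to $G$ and commute with $a_y$. After conjugating by a rotation, we may write
$$
\phi_\theta(u',u_n)=W^{n-1}L\,g_\theta(Wu',Lu_n),
$$
where $g_\theta$ stays in a bounded set of Schwartz functions. Moreover,
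$$
h_{(z/W,\,t/L)}\,a_{1/L}=h_{(0,\,t/L)}\,a_{1/W}\,h_{(z,0)}\,a_{W/L}.
$$
For fixed $t$, split the integral in $z$ by a partition of unity at unit scale, and apply $E(\alpha)$ to the hyperplane $u_n=0$. Integrating in $t$, we get
$$
\|\pi(\phi_\theta)\pi(a_{1/L})b_\theta(v)\|_p\lesssim(W/L)^\alpha\|b\|_{(k)} .
$$
Integration over the support of $b_\theta$ then gives, for all $(c,r)\in\R^{n+1}$,
\begin{equation}\label{eq:piece}
\|F_\theta(c,r)\|_p\lesssim L^{-\frac{n-1}2}(W/L)^\alpha\|b\|_{(k)} .
\end{equation}

\emph{Fourier support of the pieces.} Fix $x\in X$. Then
$$
F_\theta(c,r)(x)=\int g_v(c+r\Phi(v))\,dv ,
$$
where each $g_v$ is a bounded function on $\R^n$ with spectrum in the symmetric set $\operatorname{supp}\hat\phi_\theta$. The spectrum in $(c,r)$ is thus contained in
$$
\{(\xi,\ \xi\cdot\Phi(v)):\ \xi\in\operatorname{supp}\hat\phi_\theta,\ v\in\operatorname{supp}b_\theta\}.
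$$

Such a $\xi$ has the form $t(\zeta,1)$, with $|t|\asymp L$ and $|\zeta+\nabla\eta(v)|\lesssim W/L$. Put
$$
\Psi(\zeta)=\min_{v\in V}\bigl(\zeta\cdot v+\eta(v)\bigr),\qquad\zeta_\theta=-\nabla\eta(v_\theta).
$$
Near $-\nabla\eta(V_0)$ the function $\Psi$ is smooth with negative definite Hessian. Taylor's formula at the minimizer gives
$$
\xi\cdot\Phi(v)=t\Psi(\zeta)+O(W^2/L)=t\Psi(\zeta)+O(L^{2\varepsilon}).
$$

\emph{Decoupling.} Let $w(c,r)$ be a Schwartz function with compact Fourier support and $|w|\geq1$ on $[0,1]^n\times[1,2]$. After the frequencies are divided by $L$, the functions $w(c,r)F_\theta(c,r)(x)$ satisfy the hypotheses of Theorem~\ref{thm:decoupling}, with $\delta=CL^{2\varepsilon-1}$ and $J=O(L^{n\varepsilon})$.

Raise the resulting inequality to the power $p$ and integrate over $x$. By \eqref{eq:error} and \eqref{eq:piece}, the quantity to be estimated is at most a constant times
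$$
L^{\frac{n-1}2-\frac np}\cdot L^{\frac{n-1}{2p}}\cdot L^{-\frac{n-1}2-\frac\alpha2}\cdot L^{O(\varepsilon)}\|b\|_{(k)}
=L^{-\frac12(\alpha+\frac{n+1}p)+O(\varepsilon)}\|b\|_{(k)} .
$$
It remains to choose $\varepsilon$ small enough.
\end{proof}

\subsection{Proof of the mean value theorem (Theorem~\ref{thm:mean}).}\label{ss:iteration}
We claim that $E(\alpha)$ implies $E(\alpha')$ whenever
\begin{equation}\label{eq:iterate}
0\leq\alpha'<\min\Bigl\{\frac12\Bigl(\alpha+\frac{n+1}p\Bigr),\ n-\sigma\Bigr\}.
\end{equation}
Starting from $E(0)$, finitely many applications reach any exponent below $\min\{(n+1)/p,\ n-\sigma\}$. The theorem then follows by a partition of unity on $S$.

\smallskip
\emph{Reduction to convex graphs.} It suffices to work near one point of the hypersurface. After a Euclidean motion, this point is the origin and the tangent plane there is $u_n=0$. The M\"obius transformation
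$$
u\longmapsto\frac{u+t|u|^2e_n}{1+2tu_n+t^2|u|^2}
$$
adds $2t$ times the identity to the Hessian of the graph at the origin. Hence there is $g\in G$ which maps a neighborhood of the point in the hypersurface onto a graph with positive definite Hessian.

The element $k(v)=h_{g\Phi(v)}^{-1}\,g\,h_{\Phi(v)}$ fixes the boundary point $0$. It is thus a product of a rotation, a dilation and an element of the opposite horospherical subgroup. Consequently $k_y(v)=a_y^{-1}k(v)a_y$ stays in a compact set and has bounded derivatives in $v$, uniformly for $y\leq1$. We have
$$
\pi(g)T_y(\Phi,b)=T_y(g\circ\Phi,\,b_y),\qquad b_y(v)=\pi(k_y(v))b(v),
$$
and $\|b_y\|_{(k)}\lesssim\|b\|_{(k)}$. The operator $\pi(g)$ preserves the $L^p$ norm. After a change of the variable $v$, we may therefore assume that $\Phi$ is as in Lemma~\ref{lem:step}.

\smallskip
\emph{One dyadic frequency.} Choose $s>\sigma$ with $\alpha'<n-s$. Applying \eqref{eq:dyadic} to each $b(v)$, we obtain
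$$
T_y(\Phi,b)=\sum_LT_{1/L}(\Phi,b^L),\qquad\|b^L\|_{(k)}\lesssim\omega(Ly)\|b\|_{(k')} .
$$
Let $L\geq2$ and $1\leq r\leq2$. The horospherical spectrum of $\pi(a_r)b^L(v)$ lies in $\{1/4\leq|\xi|\leq2\}$, so this function is fixed by $\pi(\phi)$. Therefore
$$
\pi(h_ca_r)T_{1/L}(\Phi,b^L)=\int_V\pi(h_{c+r\Phi(v)})\,\pi(\phi_L)\,\pi(a_{1/L})\,\pi(a_r)b^L(v)\,dv .
$$

Multiply $\pi(a_r)b^L$ by a smooth cutoff in $r$ which equals $1$ on $[1,2]$ and is supported in $(1/2,3)$. Expanding in a Fourier series, we get
$$
\pi(a_r)b^L=\sum_{j\in\mathbb Z}e^{ijr}b_j\quad(1\leq r\leq2),\qquad
\sum_j\|b_j\|_{(k)}\lesssim\|b^L\|_{(k+2)} .
$$
The $L^p$ norm of $\pi(h_ca_r)T_{1/L}(\Phi,b^L)$ does not depend on $(c,r)$. Average over $(c,r)$ and apply Lemma~\ref{lem:step} to each $b_j$. This gives
$$
\|T_{1/L}(\Phi,b^L)\|_p\lesssim L^{-\alpha'}\omega(Ly)\|b\|_{(k)} .
$$
For $L=1$ the same bound is trivial.

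\smallskip
\emph{Summation.} Since $0\leq\alpha'<n-s$, we have $\sum_LL^{-\alpha'}\omega(Ly)\lesssim y^{\alpha'}$. Thus $E(\alpha')$ holds in the range \eqref{eq:iterate}, and the proof is complete.

\end{document}
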